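# Heavy-traffic approximation for Max-Weight networks with fractionally integrated and heavy-tailed input

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a steady-state heavy-traffic limit theorem for Max-Weight networks fed by FARIMA processes with Pareto-type innovations, with no resource pooling assumption. At distance $\varepsilon$ from capacity the queues live on the scale $\varepsilon^{-1/\gamma}$. The exponent $\gamma$ is computed from a fluid model, and may be set by coincidences of large arrivals at queues far from saturation. The limit is a reflected process driven by a fractional stable motion and by a Poisson process of such coincidences.

**Keywords:** heavy traffic, Max-Weight, FARIMA process, fractional stable motion, several big jumps, state space collapse.

## 1. Introduction

This paper describes the steady state of several lines of claims, or several queues, that share a capacity barely sufficient for them, when the input has long memory and heavy tails.

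For a single line this is the heavy-traffic problem of Kingman (1961) and Prohorov (1963). Infinite variance was treated by Boxma and Cohen (1999) and Resnick and Samorodnitsky (2000), among others. Our starting point is Barbe and McCormick (2011), who found the limit for fractionally integrated walks attracted to a stable law. In these results the scale of the answer is dictated by the self-similarity index of the limiting input. For networks with fixed service rules, see Whitt (2002, chapter 14) and Dębicki, Kriukov and Mandjes (2026).

The standard dynamic rule for sharing capacity is the Max-Weight policy of Tassiulas and Ephremides (1992). Its heavy-traffic theory has been developed for inputs with finite variance. Stolyar (2004) showed that with one bottleneck the workload converges to a reflected Brownian motion and is asymptotically minimal. For several bottlenecks, see Shah and Wischik (2012), Kang and Williams (2012), Maguluri and Srikant (2016), and Hurtado-Lange and Maguluri (2022).

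Heavy tails under Max-Weight have been studied at a fixed load. Markakis, Modiano and Tsitsiklis (2014) showed that a heavy-tailed flow can make the mean delay of a light-tailed one infinite. Sharifnassab and Tsitsiklis (2021) characterized when this happens, robustly in the arrival rates, through a fluid model with several jumps. Several big jumps also govern the tail estimates of Zwart, Borst and Mandjes (2004) and Foss and Korshunov (2012). We know of no heavy-traffic limit for Max-Weight with infinite variance or long memory.

We prove such a limit for every finite set of service vectors and every boundary point of the capacity region. It differs from the classical ones in three ways.

- The scale need not be that of the input to the bottlenecks. Simultaneous large arrivals elsewhere can make the policy waste bottleneck capacity, and the cheapest such coincidence may set the exponent.
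- These coincidences appear in the limit as a Poisson process of clusters, which act on the state through the fluid model.
- Max-Weight can lose an arbitrarily large power of $1/\varepsilon$ against a simple priority rule. Yet in other networks the Brownian approximation survives inputs of infinite variance.

The limit is nondegenerate except in borderline cases, which we discuss in section 3.7.

Some ideas are borrowed. Our safe types adapt the robust jumping fluid condition of Sharifnassab and Tsitsiklis (2021). From them we also take thresholds that grow with the age of an arrival, and the absorption of small fluctuations into a perturbation of the rates. Viewing Max-Weight as a perturbed subgradient flow follows Sharifnassab, Tsitsiklis and Golestani (2018). The quadratic comparison of reflected paths is Tanaka's (1979).

The letter $c$ denotes a constant that may change from line to line. We write $\mathrm{Id}$ for the identity function, set $x_+^0=\mathbf 1\{x\ge0\}$, and omit integer parts.

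## 2. Main result

A network of $m$ queues is given by a finite set $V\subset\mathbb R^m$ of service vectors. Fix $\lambda$ on the boundary of the capacity region $\operatorname{conv}V$, and $\theta$ such that $\lambda-\varepsilon\theta$ is interior to that region for small $\varepsilon>0$. The queue lengths obey
$$Q(n+1)=Q(n)+\lambda-\varepsilon\theta+\sum_{i}a_iA_i(n+1)-\sigma(n). \tag{2.1}$$
The sum is over finitely many sources, and $a_i\in\mathbb R^m$. For some constant $B_0$, the service $\sigma(n)$ is a convex combination of vectors $v\in V$ satisfying
$$\langle Q(n),v\rangle\ge\max_{v'\in V}\langle Q(n),v'\rangle-B_0. \tag{2.2}$$

The constant $B_0$ accounts for nearly empty queues. If $V\subset[0,\infty)^m$ is closed under setting coordinates to $0$ and $v$ has maximal weight, then the vector $\min(v,Q(n)^+)$ of actual departures is an admissible $\sigma(n)$. Thus (2.1) covers the usual single-hop networks, including input-queued switches.

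The sources are independent linear processes $A_i(n)=\sum_{j\ge0}\psi_{i,j}\xi_i(n-j)$. The innovations $\xi_i(n)$, $n\in\mathbb Z$, are i.i.d., centered, nonconstant and bounded from below. We assume
$$\mathrm P\{\xi_i>x\}=(b_i+o(1))x^{-\alpha_i},\qquad \sum_{j\le n}\psi_{i,j}=n^{d_i}+O(n^{d_i-1}), \tag{2.3}$$
with $\alpha_i\in(1,2)\cup(2,\infty)$ and $0\le d_i<1-1/(\alpha_i\wedge2)$. Up to a constant absorbed in $a_i$, this covers i.i.d., ARMA and FARIMA inputs. When $d_i>0$ the input takes both signs, and a negative queue is read as a credit. Set
$$H_i=d_i+\frac1{\alpha_i\wedge2},\qquad \gamma_i=\alpha_i(1-d_i)-1 .$$
We require $b_i>0$ unless $\gamma_i>1$, so light tails are allowed. One checks that $\gamma_i\ge(1-H_i)/H_i$, with equality exactly when $d_i=0$ and $\alpha_i<2$.

Define
$$f(q)=\max_{v\in V}\langle q,v-\lambda\rangle,\qquad K=\{f=0\},\qquad L=\operatorname{span}K .$$
The function $f$ is nonnegative, and $K$ is the normal cone of the capacity region at $\lambda$. Let $P$ and $\pi$ be the projections onto $L$ and $K$, and write $q^\perp=q-Pq$. We think of $Pq$ as the workload of the bottlenecks. A source is *direct* if $Pa_i\ne0$, and *indirect* otherwise.

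The fluid network with càdlàg input $U$ is the solution of
$$q(t)=q(s)+U(t)-U(s)-\int_s^t(\sigma-\lambda), \tag{2.4}$$
where $\sigma(t)$ is a convex combination of maximizers of $\langle q(t),\cdot\rangle$ on $V$. It exists and is unique, by Brézis (1973) for step inputs and then by Lemma 3.1.1(i) in general.

A *burst* of source $i$ at time $s$ with size $x>0$ is the input $xa_i(\mathrm{Id}-s)_+^{d_i}$. A *configuration* $\kappa$ is a finite family of bursts, and $J_\kappa$ is their sum. Its *type* is the list of its sources, with multiplicity. Its *cost* is the sum of the corresponding $\gamma_i$.

Consider a type made of indirect sources, and start the fluid network empty.

- The type is *harmful* if $Pq\not\equiv0$ for the input $J_\kappa$ of some configuration of that type.
- It is *safe* if there is $\eta_0>0$ such that $Pq\equiv0$ for all inputs $J_\kappa+\int u$, where $\kappa$ has that type and $u$ is measurable, $L^\perp$-valued and bounded by $\eta_0$.

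The exponent of the network is
$$\gamma=\min\Bigl\{1,\ \min_{i\text{ direct}}\frac{1-H_i}{H_i},\ \text{least cost of a type of indirect sources that is not safe}\Bigr\}. \tag{2.5}$$
The space and time scales are $\Lambda=\varepsilon^{-1/\gamma}$ and $T=\Lambda/\varepsilon=\Lambda^{1+\gamma}$.

The limit is driven by two independent noises. For the first, let $\mathcal W_i$ be independent two-sided centered Lévy processes. If $\alpha_i<2$, then $\mathcal W_i$ is stable with Lévy density $b_i\alpha_ix^{-\alpha_i-1}$ on $(0,\infty)$. Otherwise it is a Brownian motion with variance $\mathrm E\xi_i^2$. Put $\mathcal I_0W=W$ and, for $d>0$,
$$\mathcal I_dW(t)=d\int\bigl((t-s)_+^{d-1}-(-s)_+^{d-1}\bigr)W(s)\,ds .$$
Let $\mathcal X$ be the sum of $Pa_i\,\mathcal I_{d_i}\mathcal W_i$ over the direct sources with $(1-H_i)/H_i=\gamma$.

The second noise is a Poisson process of points $(t,\kappa)$, called clusters, with intensity $dt\,\mu(d\kappa)$. For each sequence $i_1,\dots,i_k$ of indirect sources with total cost $\gamma$, the measure $\mu$ gives the configurations with times $0=s_1<\dots<s_k$ and sizes $x_j$ the mass
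$$\prod_{j\le k}b_{i_j}\alpha_{i_j}x_j^{-\alpha_{i_j}-1}\;dx_1\cdots dx_k\,ds_2\cdots ds_k .$$

For $\delta>0$, a *$\delta$-event* is either of the following:

- a cluster with all $x_j>\delta$ and $s_k\le1/\delta$;
- a jump larger than $\delta$ of $\mathcal W_i$, for a direct source with $\gamma_i=\gamma$, regarded as a configuration of one burst at time $0$.

Finitely many $\delta$-events occur in a bounded time. For such a $\kappa$, let $\Phi_\kappa(z)$ be the point of $K$ at which the fluid network comes to rest when it starts from $z\in K$ and receives $J_\kappa$ (Lemma 3.1.5).

We use normal reflection in $K$ (Tanaka, 1979; Maticiuc et al., 2015). For a càdlàg $L$-valued $x$ and $z\in K$, there is a unique $K$-valued path $Z=z+x-x(0)+Y$ such that $Y$ has locally bounded variation and $dY(t)$ is an inward normal at $Z(t)$. This path is 1-Lipschitz in $z$, and continuous in $x$ for the uniform and Skorokhod topologies.

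Define $Z^\delta_{s,t}(z)$ as follows. Start from $z$ at time $s$. Between $\delta$-events, follow the normal reflection of $\mathcal X-P\theta\,\mathrm{Id}$. At a $\delta$-event $\kappa$, apply $\Phi_\kappa$ to the left limit.

**Theorem 2.1.** *The limit $Z=\lim_{S\to\infty}\lim_{\delta\to0}Z^\delta_{-S,0}(0)$ exists in probability. Let $\varepsilon\to0$ and let $n=n(\varepsilon)$ satisfy $n/T\to\infty$ and $Q(0)/(\varepsilon n)\to0$ in probability. Then*
$$\varepsilon^{1/\gamma}Q(n)\ \xrightarrow{\ d\ }\ Z .$$
*In particular, this convergence holds for any stationary regime of (2.1).*

The next result, proved in section 4, says when the scale is exact.

**Proposition 2.2.** *If a direct source has $(1-H_i)/H_i=\gamma$, or if a harmful type has cost $\gamma$, then the law of $Z$ has unbounded support. Otherwise $Z=0$.*

Suppose, for instance, that all sources have the same $(\alpha,d)$ and that one of them is direct. Then $\gamma=(1-H)/H$ and the limit is nondegenerate, with no condition to check. If moreover $d>0$, then $Z$ is the stationary value of a fractional motion reflected in $K$. For a single queue with $\theta=1$ it is $\sup_{t\ge0}(-\mathcal X(-t)-t)$, the counterpart for stationary input of the limit of Barbe and McCormick (2011).

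**Example.** Let $k\ge2$ servers of unit speed serve the $k$ longest of the queues $0,1,\dots,N$, with $N\ge k$. Queue $0$ has bounded i.i.d. input with mean $1-\varepsilon$ and variance $s^2$. Each other queue has its own source, with mean $p>0$ and parameters $(\alpha,d)$. Assume that $Np<k-1$ and that $x_*=(k-1-Np)/(1-p)$ is not an integer.

Here $K$ is the half-line of queue $0$. We check in section 4 that fewer than $x_*$ bursts are safe, and that $\lceil x_*\rceil$ bursts at distinct queues are harmful. Hence, with
$$\gamma_*=\lceil x_*\rceil\bigl(\alpha(1-d)-1\bigr),$$
there are three regimes.

- If $\gamma_*>1$, then $\varepsilon Q_0$ has Kingman's exponential limit with mean $s^2/2$, even if $\alpha<2$.
- If $\gamma_*<1$, then $Q_0$ is of order $\varepsilon^{-1/\gamma_*}$, and the limit is driven by clusters alone.
- If $\gamma_*=1$, both noises appear.

Reserving one server for queue $0$ would keep it of order $1/\varepsilon$, and would leave the other queues a subcritical system that does not depend on $\varepsilon$. So Max-Weight can lose any power of $1/\varepsilon$. The case $k=N=2$ is the network studied at fixed load by Sharifnassab and Tsitsiklis (2021).

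## 3. Proof of Theorem 2.1

During a time $T$, an indirect source may fluctuate by much more than $\Lambda$. Then $Q/\Lambda$ makes large excursions away from $K$, and no continuous mapping argument applies to the input. We have to show that these excursions leave the workload alone unless they contain a cluster.

Step 1 compares the network with a reduced one that never wastes bottleneck capacity. Step 2 isolates the large innovations, and step 3 proves tightness in steady state. Step 4 shows that the limiting dynamics forget their initial state. Step 5 identifies the limit over a finite horizon.

We first pass to continuous time. Write $\bar\alpha_i=\alpha_i\wedge2$ and fix $\beta_i\in(1/\bar\alpha_i,1-d_i)$. Let $W_i$ be the two-sided walk with $W_i(0)=0$ and $W_i(t)-W_i(s)=\sum_{s<n\le t}\xi_i(n)$. Set $X_i=\mathcal I_{d_i}W_i$ and $X=\sum a_iX_i$. Summation by parts gives
$$X_i(t)=\sum_n\bigl((t-n)_+^{d_i}-(-n)_+^{d_i}\bigr)\xi_i(n),$$
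so each innovation acts as a burst.

The kernel of $\mathcal I_{d_i}$ is integrable against $(1+|s|)^{\beta_i}$. By a change of variables, for any function $W$ and any $y>0$,
$$|W(-s)|\le y^{1-d_i}(1+s/y)^{\beta_i}\ \ \forall s\ge0\quad\Longrightarrow\quad|\mathcal I_{d_i}W(-\ell)|\le c(y+\ell)\ \ \forall\ell\ge0. \tag{3.1}$$
We have $\mathrm E\sup_{|s|\le S}|W_i(s)|\le cS^{1/\bar\alpha_i}$ for $S\ge1$. The same integrability and the invariance principle for $W_i$ therefore yield
$$\mathrm E\sup_{0\le t\le S}|X_i(t)|\le cS^{H_i},\qquad S^{-H_i}X_i(S\,\cdot)\xrightarrow{d}\mathcal I_{d_i}\mathcal W_i, \tag{3.2}$$
in the Skorokhod topology. Direct sources have $H_i\le1/(1+\gamma)$, so $PX(T\,\cdot)/\Lambda$ converges to $\mathcal X$.

By (2.3),
$$\sum_ia_iA_i(n+1)=X(n+1)-X(n)+\Delta(n+1)-\Delta(n),$$
where $\Delta$ is a linear process with coefficients $O(j^{d_i-1})$. These coefficients are $p$-summable for some $p<\bar\alpha_i$, so $\Delta$ is stationary and integrable.

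Put $U=X-\varepsilon\theta\,\mathrm{Id}$. Extend $Q-\Delta$ to a path $q$ satisfying (2.4), with $\sigma(t)=\sigma(n)$ on $[n,n+1)$. By (2.2), $\sigma(t)$ is a convex combination of vectors $v$ with
$$\langle q(t),v-\lambda\rangle\ge f(q(t))-B(t). \tag{3.3}$$
Here, on $[n,n+1)$,
$$B=c\Bigl(1+|\Delta(n)|+\sup_{[n,n+1]}|X-X(n)|\Bigr).$$
This is a stationary integrable sequence that does not depend on $\varepsilon$. We call a path satisfying (2.4) and (3.3) a *$B$-solution*. It suffices to prove the theorem for $q$.

### 3.1. Step 1

Let $V_0=\{v\in V:P(v-\lambda)=0\}$. For $r\in L^\perp$, put
$$f_0(r)=\max_{v\in V_0}\langle r,v-\lambda\rangle,\qquad\varphi(r)=\max_{v\notin V_0}\langle r,v-\lambda\rangle-f_0(r).$$
The function $\varphi$ is Lipschitz. It measures the policy's incentive to waste bottleneck capacity.

Since $\operatorname{conv}V$ has interior points, $K$ is pointed. The interiors in $L$ of $K$ and of its dual cone then meet, for a separating vector $u\ne0$ would satisfy $|u|^2\le0$. So we can fix $z_*\in K$ such that:

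- the unit ball of $L$ centered at $z_*$ lies in $K$;
- $\langle z_*,k\rangle\ge|k|$ on $K$;
- $\langle z_*,\lambda-v\rangle\ge1$ for $v\notin V_0$;
- $\langle z_*,a_i\rangle\neq0$ for direct sources.

There is $c_0>0$ such that
$$f(q)\ge c_0\operatorname{dist}(q,K),\qquad f_0(r)\ge c_0|r|\ \text{ on }L^\perp,\qquad\langle k,\theta\rangle\ge c_0|k|\ \text{ on }K. \tag{3.1.1}$$
The first inequality is Hoffman's (1952) bound. For the second, $f_0(r)\le0$ implies $r+tz_*\in K$ for large $t$, hence $r=0$. The third holds because $\lambda-\varepsilon\theta$ is interior.

The second inequality says that $\operatorname{conv}V_0-\lambda$ contains the ball of radius $c_0$ of $L^\perp$. In particular the empty type is safe. Finitely many types cost less than $\gamma$, and all of them are indirect and safe. We fix $\eta_0\le c_0$ that works for all of them.

The *reduced equation* is (2.4) with $V_0$ in place of $V$, for inputs and states in $L^\perp$.

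**Lemma 3.1.1.** *(i) Let $q$ be a $B$-solution with input $U$, and $\bar q$ a solution with input $\bar U$, where $U(s)=\bar U(s)$. Then*
$$|q-\bar q|(t)\le|q-\bar q|(s)+|U-\bar U|(t)+\Bigl(\int_s^t\bigl(c|U-\bar U|+2B\bigr)\Bigr)^{1/2}.$$
*If $B=0$ and $U-\bar U=\int u$, then $|q-\bar q|(t)\le|q-\bar q|(s)+\int_s^t|u|$. Both bounds hold for the reduced equation.*

*(ii) Let $r$ solve the reduced equation with input $U^\perp$. Let $z$ be an $L$-valued path with the increments of $PU$, such that $z-\varphi(r)^+z_*\in K$ at all times. Then $z+r$ solves (2.4) with input $U$.*

*(iii) A solution with input in $L^\perp$ and $Pq\equiv0$ solves the reduced equation, and $\varphi(q)\le0$.*

**Proof.** (i) By (3.3),
$$\langle q-\bar q,\sigma-\bar\sigma\rangle\ge-B. \tag{3.1.2}$$
So $e=q-\bar q-(U-\bar U)$ satisfies $(|e|^2)'\le c|U-\bar U|+2B$. In the second case, (3.1.2) gives $|q-\bar q|'\le|u|$.

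(ii) For $v\notin V_0$,
$$\langle z+r,v-\lambda\rangle\le-\varphi(r)^++\varphi(r)+f_0(r)\le f_0(r).$$
Hence maximizers on $V_0$ are maximizers on $V$.

(iii) The weight that $\sigma$ gives to $V\setminus V_0$ is at most $\langle z_*,\lambda-\sigma\rangle$, so it vanishes almost everywhere. Thus $\varphi(q)\le0$ almost everywhere, and everywhere by right continuity. ∎

The next two lemmas turn differential inequalities into bounds.

**Lemma 3.1.2.** *Let $D\ge0$ be càdlàg. Suppose that $D^2(t')-D^2(t)\le2\int_t^{t'}(-c_1D+\omega+B)$ whenever $s\le t\le t'$, where $c_1$ and $\omega$ are positive constants and $B\ge0$. Then*
$$D(t)\le\bigl(D(s)-c_1(t-s)/2\bigr)^++2\omega/c_1+\Bigl(2\int_s^tB\Bigr)^{1/2}.$$

**Proof.** The right side $G(t)$ is absolutely continuous and satisfies $GG'\ge-c_1G/2+B$. Where $D>G$, we have $-c_1D+\omega+B\le GG'$. So $D^2-G^2$ cannot increase while it is positive, and it has no upward jump. ∎

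**Lemma 3.1.3.** *Given $c_1,c_2>0$, the following holds for all small $\eta$. Let $D\ge0$ on $[\tau,t]$ satisfy $D(\tau)\le\eta(y+t-\tau)$ and*
$$D(s')\le\bigl(D(s)-c_1(s'-s)\bigr)^++c_2\eta(y+t-s),\qquad\tau\le s\le s'\le t .$$
*Then $D\le y$ on $[t-y,t]\cap[\tau,t]$.*

**Proof.** Let $s_j=t-(2^j-1)y$ and $M=2(1+c_2)$. At the earliest $s_j\ge\tau$ we have $D(s_j)\le M\eta2^jy$. If $2M\eta\le c_1$, this bound passes from $s_{j+1}$ to $s_j$. A last application, from $s_1\vee\tau$, gives $D\le3M\eta y$. ∎

We fix $\eta$ small enough for the three uses of this lemma below. A path $\rho$ is *$(t,y)$-regular* if $|\rho(t)-\rho(t-\ell)|\le\eta(y+\ell)$ for all $\ell\ge0$.

**Lemma 3.1.4.** *Let $s_0\in[t-y,t]\cap[\tau,t]$.*

*(i) Let $q$ be a $B$-solution with $(t,y)$-regular input. Assume $\operatorname{dist}(q(\tau),K)\le\eta(y+t-\tau)$ and*
$$\int_{t-\ell}^tB\le\eta^2(y+\ell)^2\quad\text{for all }\ell\ge0. \tag{3.1.3}$$
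*Then $\operatorname{dist}(q(s_0),K)\le y$.*

*(ii) Let $r$ solve the reduced equation with $r(\tau)=0$ and input $(J_\kappa+\rho)^\perp$. Assume that $\rho$ is $(t,y)$-regular and that the bursts of $\kappa$ occur after $\tau$. If those occurring by time $s_0$ cost less than $\gamma$, then $\varphi(r(s_0))\le cy$. If there are none, then $|r(s_0)|\le y$.*

**Proof.** Fix $s\in[\tau,t]$. The oscillation on $[s,t]$ of a regular path is at most $\omega=2\eta(y+t-s)$.

(i) Let $e=q-(U-U(s))$, where $U$ is the input. Since $\langle\pi e,\sigma-\lambda\rangle\le0$,
$$\tfrac12\bigl(\operatorname{dist}(e,K)^2\bigr)'\le-\langle e,\sigma-\lambda\rangle\le-c_0\operatorname{dist}(e,K)+c\omega+B .$$
Apply Lemma 3.1.2 on $[s,t]$, and then Lemma 3.1.3 to $\operatorname{dist}(q,K)$.

(ii) We steer a fluid path towards $r$. Let $\bar r$ solve the reduced equation with $\bar r(\tau)=0$ and input $J_\kappa^\perp+\int u$, where
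$$u=\eta_0\frac{r-\bar r}{|r-\bar r|\vee\eta y}.$$
This feedback is Lipschitz, so $\bar r$ exists by Picard iteration and Lemma 3.1.1(i). With $e=r-\bar r-(\rho-\rho(s))^\perp$, inequality (3.1.2) gives
$$\tfrac12(|e|^2)'\le c\omega-\langle e,u\rangle\le c\omega-\eta_0|e| .$$
Lemmas 3.1.2 and 3.1.3 then give $|r-\bar r|(s_0)\le y$.

Since $|u|\le\eta_0$, safety and Lemma 3.1.1(iii) imply $\varphi(\bar r(s_0))\le0$. Without bursts, $\bar r$ stays at $0$. ∎

Now let $\kappa$ start at time $0$ and consist either of indirect bursts, or of one burst with $d_i=0$. Then $PJ_\kappa$ is a constant vector on $[0,\infty)$, which we denote by the same symbol. Let $r_\kappa$ be the reduced solution that starts empty and has input $J_\kappa^\perp$, and put $m(\kappa)=\sup\varphi(r_\kappa)^+$.

**Lemma 3.1.5.** *The fluid network started from $z\in K$ with input $J_\kappa$ comes to rest at a point $\Phi_\kappa(z)\in K$. The time this takes is bounded uniformly in $z$, and in $\kappa$ of a given type with bounded sizes and times. The map $\Phi_\kappa$ is 1-Lipschitz, depends continuously on $\kappa$, and satisfies*
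$$\langle z_*,\Phi_\kappa(z)-z-PJ_\kappa\rangle\ge0 .$$
*If $z+PJ_\kappa-m(\kappa)z_*\in K$, then $\Phi_\kappa(z)=z+PJ_\kappa$.*

**Proof.** After a bounded time, $J_\kappa'$ lies in $L^\perp$ and has norm at most $c_0/2$. At that time $|q-z|$ is bounded, by comparison with the constant solution $z$. From then on $\operatorname{dist}(q,K)$ decreases at rate at least $c_0/2$. Moreover, every point of $K$ is then an equilibrium, by the second inequality in (3.1.1). In the same way $r_\kappa$ comes to rest at $0$.

The other assertions follow from Lemma 3.1.1(i), from $\langle z_*,\lambda-\sigma\rangle\ge0$, and from Lemma 3.1.1(ii). ∎

### 3.2. Step 2

Let $\eta'$ be a small constant. For an integer $t$ and $y\ge1$, an innovation $\xi_i(s)$ with $s\le t$ is *large at $(t,y)$* if
$$\xi_i(s)>\eta'y^{1-d_i}\bigl(1+(t-s)/y\bigr)^{\beta_i}.$$
The *residual* at $(t,y)$ is $U$ minus the bursts of the large innovations. We call $(t,y)$ *calm* if no innovation is large, the residual is $(t,y)$-regular, and (3.1.3) holds.

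Let $\gamma'$ be the least cost exceeding $\gamma$. Fix $\iota>0$ smaller than $\gamma/2$, than every $\gamma_i$, and than every $\alpha_i\beta_i-1$.

**Lemma 3.2.1.** *If $\eta'$ is small enough, the following bounds hold for small $\varepsilon$.*

*(i) The residual fails to be $(t,y)$-regular with probability at most $cy^{-3}$.*

*(ii) The large innovations cost at least $\gamma$ with probability at most $cy^{-\gamma}$, and more than $\gamma$ with probability at most $cy^{-\gamma'}$. For $M\ge1$, the probability that they cost $\gamma$ and that one of them occurs before $t-My$ is at most $cy^{-\gamma}M^{-\iota}$.*

*(iii) The pair $(t,y)$ fails to be calm with probability at most $cy^{-\iota}$.*

**Proof.** (i) We may take $t=0$ and $y$ large, and treat one source, dropping its index. Replace the large innovations by $0$.

Consider the block of ages in $[(2^j-1)y,(2^{j+1}-1)y)$. Its thresholds lie between $h_j=\eta'y^{1-d}2^{j\beta}$ and $2h_j$. Put
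$$\omega_j=2^jy\,h_j^{-\bar\alpha}=c\,y^{1-\bar\alpha(1-d)}\,2^{j(1-\bar\alpha\beta)},$$
in which both exponents are negative. The terms of the block are bounded by $2h_j$ in absolute value. Their absolute means sum to at most $c\omega_jh_j$, and their variances to at most $c\omega_jh_j^2$.

For independent centered terms bounded by $b$, with total variance $v$, the partial sums leave $[-Nb,Nb]$ with probability at most $2(ev/b^2)^N$ (Freedman, 1975). So the partial sums of the block stay below $(4N+1)h_j$ in absolute value, except with probability $2(c\omega_j)^N$.

Choose $N$, independent of $\eta'$, with $N(\bar\alpha(1-d)-1)\ge3$, and sum over $j$. Outside probability $cy^{-3}$, the truncated walk is bounded at age $s$ by a fixed multiple of $\eta'y^{1-d}(1+s/y)^\beta$. By (3.1), the residual is regular when $\eta'$ and $\varepsilon$ are small.

(ii) The numbers $N_i$ of large innovations of the various sources are independent. Each is a sum of independent indicators with mean at most $cy^{-\gamma_i}$, so $\mathrm P\{N_i\ge n\}\le(cy^{-\gamma_i})^n$. Ages above $My$ contribute at most $cy^{-\gamma_i}M^{-\iota}$ to the mean. Now sum over the finitely many minimal types concerned.

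(iii) Markov's inequality at the ages $2^jy$ shows that (3.1.3) fails with probability at most $c/y$. Combine this with (i) and the bound on $\mathrm EN_i$. ∎

Let $r_\tau$ be the reduced solution with $r_\tau(\tau)=0$ and input $U^\perp$. The thresholds increase with $t$. So if nothing is large at $(\tau,y)$, the innovations large at a later $(t,y)$ all occur after $\tau$. Lemma 3.1.4(ii) then applies to $r_\tau$ whenever the residual at $(t,y)$ is regular.

### 3.3. Step 3

**Proposition 3.3.1.** *For $n$ as in Theorem 2.1 and $R\ge1$,*
$$\limsup_{\varepsilon\to0}\mathrm P\{|q(n)|>R\Lambda\}\le cR^{-\iota}.$$

**Proof.** Put $M=6/c_0$. Let $y\ge\Lambda$ and $My/\varepsilon\le S\le3My/\varepsilon$. We claim that, outside an event of probability $c(\Lambda/y)^\iota$ that depends only on the input,
$$|q(\tau)|\le2y\quad\Longrightarrow\quad|q(\tau+S)|\le y. \tag{3.3.1}$$

Let $y'=\zeta y$, with $\zeta$ a small constant. We require the following.

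1. The pairs $(\tau,y')$ and $(\tau+S,y')$ are calm, and $(t,y')$ is calm for all but $\zeta^2S$ of the integers $t$ in between.
2. At the points of a grid of mesh $y'$ covering $[\tau,\tau+S]$, the residual at level $y'$ is regular and the large innovations cost less than $\gamma$.
3. On $[\tau,\tau+S]$, the oscillation of $PX$ is at most $y'$ and $\int B\le y'^2$.

By Lemma 3.2.1 and Markov's inequality, the first condition fails with probability at most $cy^{-\iota}$. The second fails with probability at most $c\varepsilon^{-1}y^{-\gamma}=c(\Lambda/y)^\gamma$. By (3.2), the third fails with probability at most
$$cS^{1/(1+\gamma)}/y+cS/y^2\le c(\Lambda/y)^{\gamma/2}.$$

Assume the three conditions. In what follows the constants do not depend on $\zeta$. Lemma 3.1.4(ii) gives $\varphi(r_\tau)\le cy'$ throughout the interval. By Lemma 3.1.1(ii), for a suitable $c$, the path
$$\bar q=cy'z_*+P(X-X(\tau))+r_\tau$$
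solves (2.4) with input $U+\varepsilon P\theta\,\mathrm{Id}$. So $D=|q-\bar q|$ satisfies $D(\tau)\le3y$ and
$$\tfrac12(D^2)'\le B-\varepsilon\langle q-\bar q,P\theta\rangle .$$
In particular $D\le cy$ throughout.

Suppose that $(t,y')$ is calm and $t\ge\tau+2y/\eta$. On $[t-1,t]$, Lemma 3.1.4 gives $\operatorname{dist}(q,K)\le y'$ and $|\bar q|\le cy'$. By (3.1.1), we then have $\langle q-\bar q,P\theta\rangle\ge c_0D-cy'$.

The remaining times form a set $E$ of measure at most $2\zeta^2S$, for small $\varepsilon$. Hence
$$\tfrac12(D^2)'\le-\varepsilon c_0D+c\varepsilon y'+\bigl(B+c\varepsilon y\mathbf 1_E\bigr),$$
and the last bracket has integral at most $c\zeta^2y^2$. Lemma 3.1.2 gives $D(\tau+S)\le c\zeta y$. Since $|\bar q(\tau+S)|\le c\zeta y$, the claim (3.3.1) holds if $\zeta$ is small.

Going backwards from $n$, cut $[0,n]$ into intervals whose lengths are admissible for the levels $y_j=2^jR\Lambda$, $0\le j\le j_0$. The last level $y_{j_0}$ is of order $\varepsilon n$, so $|q(0)|\le2y_{j_0}$ with probability tending to $1$. Apply (3.3.1) successively and sum the exceptional probabilities. ∎

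### 3.4. Step 4

**Lemma 3.4.1.** *For every $y>0$, we have $\mu\{m>y\}=cy^{-1-\gamma}$, with $c$ finite.*

**Proof.** Multiplying times by $y$ and sizes by $y^{1-d_i}$ multiplies $m$ by $y$, and $\mu$ by $y^{-1-\gamma}$. So it suffices to prove finiteness for one $y$.

Define the bursts of $\kappa$ that are large at $(t,1)$ as for innovations. By (3.1), the other bursts that occur by time $t$ form a $(t,1)$-regular path, after decreasing $\eta'$ if necessary. If the large ones are a proper subfamily of $\kappa$, they cost less than $\gamma$. Lemma 3.1.4(ii) then gives $\varphi(r_\kappa)\le c$ on $[t-1,t]$.

Thus $m(\kappa)>c$ forces all bursts to be large at $(t,1)$ for some integer $t\ge0$. The first burst is at time $0$, so this set has measure at most $c(1+t)^{-1-\iota}$, which is summable in $t$. ∎

**Proposition 3.4.2.** *Almost surely, $\sup_\delta|Z^\delta_{0,S}(z)|$ is finite for all $S$ and $z$. Moreover, for every $R$, almost surely,*
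$$\lim_{S\to\infty}\ \sup\bigl|Z^\delta_{-S_1,0}(z_1)-Z^\delta_{-S_2,0}(z_2)\bigr|=0,$$
*where the supremum is over all $\delta$, all $S_1,S_2\ge S$, and all $z_1,z_2\in K$ of norm at most $R$.*

**Proof.** Let $\omega$ bound, on $[s,s']$, the oscillation of $\mathcal X$ and the value $m(\kappa)$ of every event. For a jump of $\mathcal X$, the value $m(\kappa)$ is at most a constant times that oscillation. So $\omega$ can be taken finite and independent of $\delta$, by Lemma 3.4.1.

The path $\bar z=2\omega z_*+\mathcal X-\mathcal X(s)$ satisfies $\bar z-\omega z_*\in K$. By Lemma 3.1.5, each $\Phi_\kappa$ maps $\bar z(t-)$ to $\bar z(t)$. Therefore $D=|Z^\delta-\bar z|$ is increased neither by the events nor by the reflection. The drift contributes at most $-c_0D+c\omega$ to $(D^2)'/2$. Lemma 3.1.2 gives
$$|Z^\delta(s')|\le\bigl(|Z^\delta(s)|-c_0(s'-s)/2\bigr)^++c\omega, \tag{3.4.1}$$
which proves the first assertion.

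Let $G_y(t)$ be the event that $\mathcal X$ is $(t,y)$-regular and that every cluster at a time $t'\le t$ has $m(\kappa)\le\eta(y+t-t')$. We show that it has positive probability.

By Lemma 3.4.1, the number of offending clusters is Poisson with a finite mean, and it is independent of $\mathcal X$. By (3.1), it remains to see that each event
$$\{|\mathcal W_i(-s)|\le a(1+s)^{\beta_i}\text{ for all }s\ge0\},\qquad a>0,$$
has positive probability. For large $s_1$, the increments beyond $s_1$ respect half of this bound with probability close to $1$, because $\beta_i>1/\bar\alpha_i$. Independently, $\sup_{s\le s_1}|\mathcal W_i(-s)|\le a/2$ with positive probability (Bertoin, 1996, chapter VIII).

The noise is ergodic, so almost surely $G_y(t)$ occurs for some integer $t\le0$. By (3.4.1) and Lemma 3.1.3, all the paths considered have norm at most $y$ at that time, once $S$ is large. The dynamics are 1-Lipschitz, so these paths remain within $2y$ of each other. Since $y$ is arbitrary, the result follows. ∎

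### 3.5. Step 5

**Proposition 3.5.1.** *Fix $S>0$. There are random 1-Lipschitz maps $Z^{\delta,\varepsilon}:K\to K$, depending only on the innovations, with the following properties.*

*(i) As $\varepsilon\to0$, their finite-dimensional distributions converge to those of $Z^\delta_{0,S}$, jointly for finitely many $\delta$.*

*(ii) Let $q$ be a $B$-solution on $[0,ST]$ with input $U$, such that $q(0)=O_P(\Lambda)$ and $\operatorname{dist}(q(0),K)=o_P(\Lambda)$. Then, for every $a>0$,*
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\mathrm P\bigl\{|q(ST)/\Lambda-Z^{\delta,\varepsilon}(\pi q(0)/\Lambda)|>a\bigr\}=0 .$$

A *$\delta$-cluster* is a set of innovations with three properties: its total cost is $\gamma$, each of its members exceeds $\delta\Lambda^{1-d_i}$, and its times lie within $\Lambda/\delta$ of the first one, $s$. We consider those with $s\in[0,ST]$. Measuring times from $s$ in units of $\Lambda$, and sizes in units of $\Lambda^{1-d_i}$, turns a $\delta$-cluster into a configuration $\kappa$. Its *stretch* is the interval $[s-1,s+\Lambda\log\Lambda]$.

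**Lemma 3.5.2.** *The points $(s/T,\kappa)$ and the process $PX(T\,\cdot)/\Lambda$ converge jointly in law to the $\delta$-events and $\mathcal X$. Moreover, for each $\zeta>0$, with probability tending to $1$, every $\delta$-cluster has the following properties:*

- *the pair $(s-1,\zeta\Lambda)$ is calm;*
- *no innovation is large at $(s+\Lambda\log\Lambda,\zeta\Lambda)$;*
- *on its stretch, $U$ minus the bursts of the cluster oscillates by at most $\zeta\Lambda/\log\Lambda$.*

**Proof.** A $\delta$-cluster involving a direct source is a single innovation, with $d_i=0$ and $\gamma_i=\gamma$. For these the convergence is part of (3.2), and they are independent of the indirect sources.

For the indirect ones, (2.3) and Riemann sums show that the mean measure converges to $dt\,\mu(d\kappa)$, restricted to $\delta$-events. Cut time into blocks of length $\Lambda^{1+\iota/2}$. Conditioning on given innovations forming a cluster leaves the other innovations independent, with their original law. Hence the expected number of clusters that straddle two blocks, or share a block with another innovation exceeding $\delta\Lambda^{1-d_i}$, is $O(\Lambda^{-\iota/2})$. The blocks are independent, so the limit is Poisson.

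The expected number of clusters is bounded. So it suffices to check that each of the three properties has conditional probability tending to $1$, under the same conditioning.

The first concerns only innovations before $s$, and follows from Lemma 3.2.1(iii). For the second, the expected number of other large innovations tends to $0$. Those of the cluster have tight rescaled sizes, so they fall below the threshold. The third follows from (3.2), since all $H_i$ are less than $1$. ∎

**Proof of Proposition 3.5.1.** With probability tending to $1$, the stretches are disjoint and contained in $(0,ST)$. Put $x=PU/\Lambda$. Define a path $\tilde Z$ from $z\in K$ as follows. Outside the stretches it is the normal reflection of $x$, and across a stretch we apply $\Phi_\kappa$. Let $Z^{\delta,\varepsilon}(z)=\tilde Z(ST)$.

The stretches have length $o(T)$, and the increment of $x$ over each of them is $PJ_\kappa+o_P(1)$. Assertion (i) therefore follows from Lemma 3.5.2, Skorokhod's representation theorem, and the continuity of the reflection and of $\Phi_\kappa$.

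For (ii), start $\tilde Z$ from $\pi q(0)/\Lambda$. Put $w=Pq/\Lambda$ and $D=w-\tilde Z$. Fix a small $\zeta$ and let $y=\zeta\Lambda$. We choose $\delta$, then a mesh $h$, and then let $\varepsilon\to0$.

*Exceptional events.* The grid of mesh $y$ covering $[0,ST]$ has about $S\Lambda^\gamma/\zeta$ points. Apply Lemma 3.2.1 with $M=1/(\zeta\delta)$. If $\delta$ is small enough, then outside probability $\zeta$ the following holds.

(a) At each grid point the residual at level $y$ is regular, and the large innovations either cost less than $\gamma$ or form a $\delta$-cluster.

Cut the complement of the stretches into *pieces* at the multiples of $hT$. The jumps of $\mathcal X$ that are not $\delta$-events are at most $c\delta$. Also $T\le\Lambda^2$, so on an interval of length at most $hT$, for any $B_1$,
$$\Lambda^{-2}\int B\le hB_1+\Lambda^{-2}\int_0^{ST}B\mathbf 1\{B>B_1\}. \tag{3.5.1}$$
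The last term has mean at most $S\,\mathrm EB\mathbf 1\{B>B_1\}$. Hence, if $h$ is small enough, outside probability $\zeta$ the following holds.

(b) On each piece, $x$ oscillates by at most $c\zeta$ and $\int B\le y^2$.

*Stretches.* Lemmas 3.5.2 and 3.1.4(i) give $\operatorname{dist}(q(s-1),K)=o_P(\Lambda)$. By (3.5.1), $\int B=o_P(\Lambda^2)$ on a stretch.

Use Lemma 3.1.1(i) to compare $q$ with the fluid network started from $\pi q(s-1)$ and fed by the cluster alone. By homogeneity and Lemma 3.1.5, at the end of the stretch,
$$q/\Lambda=\Phi_\kappa(\pi q(s-1)/\Lambda)+o_P(1).$$
So $|D|$ increases by at most $o_P(1)$ across a stretch.

*Pieces.* Let $[\tau,\tau']$ be a piece. With probability tending to $1$, nothing is large at $(\tau,y)$ and $\operatorname{dist}(q(\tau),K)\le y$. At the end of a stretch this has just been shown. At the multiples of $hT$ it follows from Lemmas 3.2.1(iii) and 3.1.4(i). The latter argument also gives $\operatorname{dist}(q(ST),K)=o_P(\Lambda)$.

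Take $s_0\in[\tau,\tau']$ and a grid point $t\in[s_0,s_0+y]$. The innovations large at $(t,y)$ occur after $\tau$. If they form a $\delta$-cluster, the piece ends before that cluster begins. So by (a), those occurring by time $s_0$ cost less than $\gamma$. Lemma 3.1.4(ii) gives $\varphi(r_\tau)\le cy$ on the piece.

By (b) and Lemma 3.1.1(ii), for a suitable $c$, the path
$$\bar q=\pi q(\tau)+cyz_*+P(U-U(\tau))+r_\tau$$
solves (2.4) with the same input as $q$. Lemma 3.1.1(i) gives $|q-\bar q|\le cy$. Therefore, on the piece,
$$\operatorname{dist}(w,K)\le c\zeta,\qquad\varphi(q^\perp)\le cy. \tag{3.5.2}$$
These bounds hold however large $q^\perp$ may be.

Write $w=w(0)+x+Y$, with $Y=\Lambda^{-1}\int P(\lambda-\sigma)$. If a vector $v\notin V_0$ is used at some time, then (3.3) gives
$$\langle Pq,\lambda-v\rangle\le\varphi(q^\perp)+B .$$
The total weight of such vectors is at most $\langle z_*,\lambda-\sigma\rangle$. Also $\langle k,dY\rangle\ge0$ for $k\in K$. With (3.5.2) this yields
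$$\langle D,dY\rangle\le c\zeta\langle z_*,dY\rangle+\Lambda^{-2}B\mathbf 1\{B>y\}\,dt .$$
In other words, $w$ is pushed almost normally.

Let $\tilde Y$ be the pushing term of $\tilde Z$. It satisfies $\langle\tilde Z-\pi w,d\tilde Y\rangle\le0$ and $|d\tilde Y|\le\langle z_*,d\tilde Y\rangle$. So by (3.5.2),
$$-\langle D,d\tilde Y\rangle\le c\zeta\langle z_*,d\tilde Y\rangle .$$
Since $dD=dY-d\tilde Y$, on each piece we obtain
$$d|D|^2\le c\zeta\langle z_*,dY+d\tilde Y\rangle+2\Lambda^{-2}B\mathbf 1\{B>y\}\,dt. \tag{3.5.3}$$

*Summation.* The last term of (3.5.3) has total mass $o_P(1)$. The function $\langle z_*,Y\rangle$ is nondecreasing, with total increase $\langle z_*,w(ST)-w(0)-x(ST)\rangle$. By the inequality in Lemma 3.1.5, the total increase of $\langle z_*,\tilde Y\rangle$ over the pieces is at most
$$\langle z_*,\tilde Z(ST)-\tilde Z(0)-x(ST)\rangle+o_P(1).$$

The number of stretches is tight. So, with $\Theta=|\tilde Z(ST)|+|w(0)|+|x(ST)|$, outside probability $2\zeta+o(1)$,
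$$|D(ST)|\le\bigl(c\zeta(\Theta+|D(ST)|)\bigr)^{1/2}+o_P(1).$$
By (i) and Proposition 3.4.2, $\Theta$ is asymptotically tight, uniformly in $\delta$. Since $\zeta$ is arbitrary, (ii) follows. ∎

### 3.6. Concluding the proof

Apply Proposition 3.5.1 to the solution of (2.4) with input $U$ and $q(0)=0$. For small $\delta$ and $\delta'$, both $Z^{\delta,\varepsilon}(0)$ and $Z^{\delta',\varepsilon}(0)$ are close to $q(ST)/\Lambda$ with high probability. By their joint convergence, $Z^\delta_{0,S}(0)$ is Cauchy in probability as $\delta\to0$. The limit in $S$ then exists by Proposition 3.4.2. This defines $Z$.

Fix $\zeta>0$. By Proposition 3.3.1 there is $R$ such that, for every $S$,
$$\limsup_{\varepsilon\to0}\mathrm P\{|q(n-ST)|>R\Lambda\}\le\zeta .$$
That proposition also applies at time $n-(S+1)T$. Together with Lemmas 3.1.4(i) and 3.2.1(iii), it gives $\operatorname{dist}(q(n-ST),K)=o_P(\Lambda)$. Hence Proposition 3.5.1 applies on $[n-ST,n]$.

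The maps $Z^{\delta,\varepsilon}$ are 1-Lipschitz, so they converge in law uniformly on $\{z\in K:|z|\le R\}$. Choose $S$ large, independently of $\delta$, using Proposition 3.4.2. Replacing the starting point by $0$ then changes their value by at most $\zeta$, outside probability $3\zeta$ for small $\varepsilon$.

Thus, for $S$ large and then $\delta$ small, the law of $q(n)/\Lambda$ is asymptotically within Prohorov distance $c\zeta$ of that of $Z^\delta_{-S,0}(0)$. Letting $\zeta\to0$ proves the theorem. ∎

### 3.7. On the borderline cases

A type may be neither safe nor harmful. The fluid network then absorbs its bursts at the nominal rates, but not under all small perturbations of these rates. In the example this can only happen when $x_*$ is an integer.

If the minimum in (2.5) is attained only by such types, or only by the constant $1$, then Theorem 2.1 gives $Q=o_P(\varepsilon^{-1/\gamma})$ and does not identify the exact order. Safety and harmfulness are both open conditions on $\lambda$ within a face of the capacity region. We do not know whether the remaining values of $\lambda$ always form a null set.

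## 4. Proof of Proposition 2.2 and of the example

Suppose that neither condition of the proposition holds. Then $\mathcal X=0$, and $\Phi_\kappa(0)=0$ for every cluster. By (3.1.1), $P\theta$ is an inward normal at $0$. So the paths $Z^\delta$ started at $0$ stay there, and $Z=0$.

In general, Lemma 3.1.5 shows that $\langle z_*,Z^\delta-\mathcal X+\theta\,\mathrm{Id}\rangle$ is nondecreasing. Since $\langle z_*,\cdot\rangle\ge0$ on $K$,
$$\langle z_*,Z\rangle\ge\langle z_*,\mathcal X(0)-\mathcal X(-1)-\theta\rangle .$$
If a direct source attains $\gamma$, the right side is a constant plus a nonempty sum of independent nondegenerate stable variables with indices in $(1,2]$. Its support is the whole line.

Suppose finally that $\mathcal X=0$ and that a harmful type has cost $\gamma$. The function $\langle z_*,q\rangle$ is nondecreasing under indirect bursts, so some configuration has $\langle z_*,\Phi_\kappa(0)\rangle>0$. By continuity and scaling, for every $R$ there is a set of $\delta$-events of positive $\mu$-measure, for some $\delta$, on which $\langle z_*,\Phi_\kappa(0)\rangle\ge R$. For these and all $z\in K$,
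$$\langle z_*,\Phi_\kappa(z)\rangle\ge\max\bigl(|z|,\,R-|z_*||z|\bigr)\ge\frac R{1+|z_*|}.$$
With positive probability such a cluster falls in $[-1,0]$, and then $\langle z_*,Z\rangle\ge R/(1+|z_*|)-\langle z_*,\theta\rangle$. This proves the proposition. ∎

In the example, $V_0$ consists of the schedules that serve queue $0$ and at most $k-1$ other queues. For $r\in L^\perp$, we have $\varphi(r)\le0$ exactly when at most $k-1$ coordinates of $r$ are positive. Note that $\lceil x_*\rceil\le k-1$, and that $n<x_*$ is equivalent to $(N-n)p<k-1-n$.

Suppose that $n<x_*$ queues receive bursts, and let $G$ be the set of the other queues among $1,\dots,N$. For small $\eta_0$, it is feasible in the reduced network to serve all of $G$ at rate $p+\eta_0$, whatever the other queues receive. A maximizer $\sigma$ therefore satisfies
$$\sum_{j\in G}r_j^+\sigma_j\ge(p+\eta_0)\sum_{j\in G}r_j^+ .$$
So $\sum_{j\in G}(r_j^+)^2$ stays at $0$ under perturbations bounded by $\eta_0$. At most $n$ coordinates are positive, and the type is safe by Lemma 3.1.1(ii).

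Now give equal bursts at time $0$ to $n=\lceil x_*\rceil$ distinct queues. For a short time these queues are the longest in the reduced network, and each of them takes a server. The other $N-n$ queues are equal by symmetry, and they grow because $(N-n)p>k-1-n$. Then $N\ge k$ coordinates are positive, so $\varphi>0$. By Lemma 3.1.1(iii), the type is harmful. ∎
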